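\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\HN}{\mathcal{H}^{N-1}}
\newcommand{\into}{\int_\Omega}
\newcommand{\intdo}{\int_{\partial\Omega}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{N-1}}

\begin{document}

\title[Singular 1-Laplacian equations with gradient terms]{A short proof of existence for singular 1-Laplacian equations with gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

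\begin{abstract}
We give a short proof of the existence theorem of Mart\'inez Aparicio, Oliva and Petitta for the problem
\[
\begin{cases}
-\Delta_1 u=g(u)|Du|+h(u)f & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\]
in which $\Omega$ is bounded and Lipschitz, $f>0$, and both $g$ and $h$ may be singular at zero. The solution is obtained from a single family of minimization problems and one passage to the limit. If $g$ is not integrable at zero, the argument only asks that $h(0)=+\infty$, so the power-type bounds on $g$ and $h$ and the local lower bound on $f$ can be dropped. For such $g$ we also show that the trace of every solution is positive almost everywhere on $\partial\Omega$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns non-negative solutions of
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta_1 u=g(u)|Du|+h(u)f & \text{in }\Omega,\\
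u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Delta_1u=\diver(Du/|Du|)$, the set $\Omega\subset\R^N$ ($N\ge2$) is open, bounded and Lipschitz, and $f>0$. The continuous functions $g$ and $h$ are allowed to be infinite at the origin, the standard example being $g(s)=\lambda s^{-\theta}$, $h(s)=s^{-\gamma}$.

The analogous equations for the $p$-Laplacian, $p>1$, have a long history; see for instance \cite{AbDaPe,PoSe}. For $p=1$ one works in $BV(\Omega)$. Following \cite{ABCM}, the quotient $Du/|Du|$ is represented by a bounded vector field through Anzellotti's pairing \cite{Anz}, and the Dirichlet condition is relaxed. Problem \eqref{eq:P} with $g\equiv0$ is treated in \cite{DGOP}. The reaction term $|Du|$ was studied in \cite{AnDaSe,AbDaSe,DaSe}, and singular coefficients in \cite{GOP}, where existence is proved for $\theta<1$ and, under further conditions, for $\theta=1$ and $\lambda<1$.

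Recently Mart\'inez Aparicio, Oliva and Petitta \cite{MOP} reached all $\lambda,\theta>0$, assuming for $\theta\ge1$ that $f$ is locally bounded away from zero. They also proved that, for $\theta\geq1$, the trace of a solution cannot vanish identically. Their existence proof has two levels of approximation. Non-singular $1$-Laplace problems are first solved by letting $p\to1$, starting from the existence theorem of \cite{PoSe}, and the singularities are restored in a second limit. A bootstrap on the powers of a minorant of $h$ provides compactness, and jumps are excluded by means of a modified pairing and of normal traces on the jump set.

Our purpose is to prove these results in a simpler way. The proof also needs fewer assumptions; for the model problem it gives the following statement, which contains \cite[Theorem~1.1]{MOP}.

\begin{theorem}\label{th:model}
Let $0<f\in L^{N,\infty}(\Omega)$ and $\lambda,\theta,\gamma>0$. Then
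\[
\begin{cases}
-\Delta_1 u=\lambda\dfrac{|Du|}{u^\theta}+\dfrac{f}{u^\gamma} & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\]
admits a positive solution $u\in BV(\Omega)\cap L^\infty(\Omega)$. If $\theta\ge1$, the trace of every solution is positive $\HN$-a.e.\ on $\partial\Omega$.
\end{theorem}

We use the unknown $w=\Gamma(u)$, where $\Gamma'=g$, so that $g$ disappears from the gradient term. The simplification then comes from three observations.
\begin{enumerate}
\item Raising the boundary value of $u$ slightly above zero avoids both singularities at once. An exponential substitution makes the corresponding $p$-Laplace problem variational, and it only remains to let $p\to1$.
\item The equation itself bounds the variation of $w$. By Poincar\'e's inequality, compactness can only fail if the approximations drift to $-\infty$, and $h(0)=+\infty$ forbids this. No bootstrap is needed, and the same remark proves the result on traces.
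\item The limit satisfies two opposite differential inequalities. With the ordinary pairing, they yield the equation, the identification of the vector field and the absence of jumps in one line, namely \eqref{eq:chain}.
\end{enumerate}

Several ingredients are borrowed. The exponential substitution is classical for equations with natural growth (see \cite{AbDaPe}), and combining it with the limit $p\to1$ is Moser's approach to the inverse mean curvature flow \cite{Moser}. In that setting, logarithms of $p$-harmonic functions vanishing on the boundary are known to have a limit which is finite up to the boundary \cite{BMRSX,Xu}, in analogy with Theorem~\ref{th:model}. Our bound from above adapts the one in \cite{DGOP,GOP}. The use of an exponential test function to produce the second inequality and to rule out jumps goes back, as far as we know, to \cite{AnDaSe} (see also \cite{DaSe,GOP}), and we claim no novelty for it. The cut-off near the singular level in Step~1 of the proof is as in \cite{MOP}. No result from these papers is used: we rely only on standard facts about $BV$ functions, the Sobolev inequality and the Gauss--Green formula.

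\subsection{Plan of the paper}
Section~\ref{sec:prelim} recalls these facts and proves two elementary lemmas. The general results are stated in Section~\ref{sec:main}. Existence is proved in Section~\ref{sec:exist}, and positivity of the trace in Section~\ref{sec:trace}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $s_+=\max\{s,0\}$, $p'=p/(p-1)$, and $\into\varphi\mu$ for the integral of $\varphi$ against a measure $\mu$. The outer unit normal to $\partial\Omega$ is $\nu$. Constants $C$ never depend on $p$. If $\tilde{\mathcal S}_1$ is the best constant of the embedding $W^{1,1}_0(\Omega)\hookrightarrow L^{\frac N{N-1},1}(\Omega)$ (see \cite{Alv}), H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{eq:Lorentz}
\into |f\phi|\le\tilde{\mathcal S}_1\|f\|_{L^{N,\infty}(\Omega)}\into|\nabla\phi|,\qquad\forall\phi\in W^{1,1}_0(\Omega).
\end{equation}

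\subsection{Functions of bounded variation}
The following facts can be found in \cite[Chapter~3]{AFP}. Let $v\in BV(\Omega)$. At $\HN$-a.e.\ point of $\Omega$, either $v$ has a finite approximate limit $\tilde v$, or the point lies in the jump set $J_v$ and $v$ has finite one-sided limits $v^+\neq v^-$. The precise representative $v^*$ equals $\tilde v$ in the first case and $(v^++v^-)/2$ in the second. We split $Dv=\widetilde Dv+D^jv$ into its diffuse and jump parts. The measure $|\widetilde Dv|$ vanishes on $\{\tilde v\in E\}$ whenever $E\subset\R$ is a Lebesgue null Borel set. If $\beta$ is Lipschitz, then $\beta(v)\in BV(\Omega)$ and the chain rule \cite[Theorem~3.99]{AFP} gives
\begin{equation}\label{eq:chainrule}
|D\beta(v)|=|\beta'(\tilde v)|\,|\widetilde Dv|+|\beta(v^+)-\beta(v^-)|\,\HN\llcorner J_v.
\end{equation}
The trace operator $BV(\Omega)\to L^1(\partial\Omega)$ is bounded and commutes with Lipschitz functions; we denote the trace of $v$ again by $v$. The extension of $v$ by zero is in $BV(\R^N)$, and its variation restricted to $\partial\Omega$ is $|v|\,\HN\llcorner\partial\Omega$.

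Let $O\subset\R^N$ be open, and let $v_p\in W^{1,p}(O)$ converge in $L^1_{\rm loc}(O)$ to $v\in BV_{\rm loc}(O)$ as $p\to1^+$. Young's inequality $p\xi\le\xi^p+p-1$ and the lower semicontinuity of the variation imply
\begin{equation}\label{eq:lsc}
\int_O\varphi|Dv|\le\liminf_{p\to1^+}\int_O\varphi|\nabla v_p|^p,\qquad\forall\,0\le\varphi\in C_c(O).
\end{equation}

The next lemma is our only compactness tool at the singular level.

\begin{lemma}\label{lem:compact}
Let $O$ be a bounded open Lipschitz set and let $v_n\in BV(O)$ satisfy $\sup_n|Dv_n|(O)<+\infty$. If $v_n\to v$ a.e.\ and $v$ is finite a.e., then $v\in BV(O)$ and $v_n\to v$ in $L^1(O)$. In particular, $v_n$ is bounded in $BV(O)$.
\end{lemma}

\begin{proof}
As $O$ has finitely many components, we may assume it connected. Let $c_n$ be the mean of $v_n$. By Poincar\'e's inequality and compactness, every subsequence has a further subsequence along which $v_n-c_n$ converges, in $L^1(O)$ and a.e., to a function in $BV(O)$. Evaluating at a point where both $v_n$ and $v_n-c_n$ have finite limits, we see that $c_n$ converges to a finite limit along it. The claims follow.
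\end{proof}

\subsection{The Gauss--Green formula}
Let $\DM(\Omega)$ be the space of fields $z\in L^\infty(\Omega)^N$ whose divergence is a finite measure on $\Omega$.

\begin{proposition}[\cite{Anz,ChenFrid,Ca}]\label{prop:green}
Let $z\in\DM(\Omega)$ with $|z|\le1$. Then $|\diver z|\ll\HN$, and $z$ has a normal trace $[z,\nu]\in L^\infty(\partial\Omega)$ with $|[z,\nu]|\le1$. For every $v\in BV(\Omega)\cap L^\infty(\Omega)$ one has $vz\in\DM(\Omega)$, the measure
\begin{equation}\label{eq:pairing}
(z,Dv):=\diver(vz)-v^*\diver z
\end{equation}
depends linearly on $v$ and satisfies $|(z,Dv)|\le|Dv|$, and
\begin{equation}\label{eq:green}
\into\varphi\diver(vz)+\into vz\cdot\nabla\varphi=\intdo\varphi v[z,\nu]\dH,\qquad\forall\varphi\in C^1_c(\R^N).
\end{equation}
\end{proposition}

We need a simple case of the invariance of the pairing under monotone maps, which originates in \cite{Anz}.

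\begin{lemma}\label{lem:monotone}
Let $z$ and $v$ be as in Proposition~\ref{prop:green}, with $D^jv=0$ and $(z,Dv)=|Dv|$. Then $(z,D\beta(v))=|D\beta(v)|$ for every non-decreasing Lipschitz function $\beta$.
\end{lemma}

\begin{proof}
Let $0\le\beta'\le L$. By \eqref{eq:chainrule}, $|D(Lv-\beta(v))|=L|Dv|-|D\beta(v)|$. Hence
\[
|D\beta(v)|\ge(z,D\beta(v))=L|Dv|-\big(z,D(Lv-\beta(v))\big)\ge|D\beta(v)|.\qedhere
\]
\end{proof}

\section{Setting and main results}\label{sec:main}

As in \cite{MOP}, the functions $g\colon[0,+\infty)\to(0,+\infty]$ and $h\colon[0,+\infty)\to[0,+\infty]$ are continuous and finite on $(0,+\infty)$. We put $\Gamma(s)=\int_1^sg(t)\,\mathrm dt$, so that $\Gamma(0)>-\infty$ exactly when $g$ is integrable at zero. We adopt the notion of solution of \cite[Definition~3.1]{MOP}.

\begin{defin}\label{def:sol}
Given $0<f\in L^1(\Omega)$, a \emph{solution} of \eqref{eq:P} is a function $0\le u\in BV(\Omega)$ with $D^ju=0$, $\Gamma(u)\in BV_{\rm loc}(\Omega)$ and $h(u)f\in L^1(\Omega)$, for which some $z\in\DM(\Omega)$ with $|z|\le1$ satisfies
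\begin{align}
-\diver z&=g(u)|Du|+h(u)f&&\text{as measures in }\Omega,\label{eq:def1}\\
(z,Du)&=|Du|&&\text{as measures in }\Omega,\label{eq:def2}\\
u\,(1+[z,\nu])&=0&&\HN\text{-a.e.\ on }\partial\Omega.\label{eq:def3}
\end{align}
\end{defin}

In \eqref{eq:def1}, $g(u)$ stands for $g(\tilde u)$; the value $g(0)$ is irrelevant because $|Du|(\{\tilde u=0\})=0$. For unbounded $u$ the pairing is still defined by \eqref{eq:pairing}, but we shall not use it in that case.

\begin{theorem}\label{th:exist}
Let $0<f\in L^1(\Omega)$, and let $\Lambda,M>0$ be such that
\begin{equation}\label{eq:small}
\into f|\phi|\le\Lambda\into|\nabla\phi|\quad\forall\phi\in W^{1,1}_0(\Omega),\qquad\text{and}\qquad\Lambda h(M)<1.
\end{equation}
If $\Gamma(0)>-\infty$ or $h(0)=+\infty$, then \eqref{eq:P} has a solution $u$ with $0\le u\le M$ and $\Gamma(u)\in BV(\Omega)$.
\end{theorem}

The existence theorem of \cite{MOP} is a special case.

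\begin{corollary}[{\cite[Theorem~3.6]{MOP}}]\label{cor:MOP}
Let $0<f\in L^{N,\infty}(\Omega)$ and $\tilde{\mathcal S}_1\|f\|_{L^{N,\infty}(\Omega)}\limsup_{s\to+\infty}h(s)<1$. Suppose that either
\begin{enumerate}
\item[(i)] $\Gamma(0)>-\infty$, or
\item[(ii)] $f$ is locally bounded away from zero, and $g(s)\le s^{-\theta}$, $h(s)\ge s^{-\gamma}$ near zero for some $\theta>1$, $\gamma>0$.
\end{enumerate}
Then \eqref{eq:P} has a solution in $BV(\Omega)\cap L^\infty(\Omega)$.
\end{corollary}

\begin{proof}
By \eqref{eq:Lorentz}, condition \eqref{eq:small} holds with $\Lambda=\tilde{\mathcal S}_1\|f\|_{L^{N,\infty}(\Omega)}$ and $M$ large. Moreover, (ii) implies $h(0)=+\infty$.
\end{proof}

Our second result strengthens \cite[Theorem~3.7]{MOP}, where $h$ is positive and the trace is shown to be non-zero on a set of positive measure.

\begin{theorem}\label{th:trace}
Let $0<f\in L^1(\Omega)$ and $\Gamma(0)=-\infty$. Then every solution $u$ of \eqref{eq:P} satisfies $u>0$ and $[z,\nu]=-1$ $\HN$-a.e.\ on $\partial\Omega$.
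\end{theorem}

Theorem~\ref{th:model} follows from Theorems~\ref{th:exist} and~\ref{th:trace}. Indeed, $h(s)=s^{-\gamma}$ is infinite at zero and vanishes at infinity, and $u^{-\gamma}f\in L^1(\Omega)$ forces $u>0$ a.e.\ in $\Omega$.

\section{Existence of bounded solutions}\label{sec:exist}

In this section the hypotheses of Theorem~\ref{th:exist} are in force. Adding a constant to $\Gamma$, we assume that $\Gamma(M)=0$, and we set $a=\Gamma(0)\in[-\infty,0)$. Let $U\colon[a,0]\to[0,M]$ be the inverse of $\Gamma$. Since $\inf_{[0,M]}g>0$, the function $U$ is Lipschitz on $(a,0]$, with $U'=1/g(U)$. Define
\[
H(s)=\begin{cases}
h(U(s))&\text{if }a\le s\le0,\\
h(M)\,e^{-s}(1-s)_+&\text{if }s>0.
\end{cases}
\]
Then $H\colon[a,+\infty)\to[0,+\infty]$ is continuous, it is bounded on $[t,+\infty)$ for every $t>a$, and
\begin{equation}\label{eq:alt}
\text{either $a>-\infty$ and $H$ is bounded,}\qquad\text{or}\qquad H(a)=+\infty.
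\end{equation}
In terms of $w=\Gamma(u)\le0$, the equation reads $-\Delta_1w=|Dw|+H(w)f$, with boundary value $a$. For $1<p\le\frac32$ we choose $a_p\in(a,0)$ with $a_p\to a$ as $p\to1^+$, and we consider
\begin{equation}\label{eq:Pp}
\begin{cases}
-\Delta_pw_p=|\nabla w_p|^p+H(w_p)f&\text{in }\Omega,\\
w_p=a_p&\text{on }\partial\Omega.
\end{cases}
\end{equation}
We write $z_p=|\nabla w_p|^{p-2}\nabla w_p$, and we first solve \eqref{eq:Pp} in divergence form.

\begin{lemma}\label{lem:approx}
There exist $w_p\in a_p+W^{1,p}_0(\Omega)$, with $a_p\le w_p\le1$, such that
\begin{equation}\label{eq:divform}
\into e^{w_p}z_p\cdot\nabla\phi=\into e^{w_p}H(w_p)f\phi,\qquad\forall\phi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega).
\end{equation}
Moreover, $(w_p)_+\to0$ in $L^1(\Omega)$ as $p\to1^+$.
\end{lemma}

\begin{proof}
Let $\rho(s)=(p-1)e^{s/(p-1)}$, so that $\rho'(s)^{p-1}=e^s$. Define $F(\rho(s))=e^sH(s)$ for $s\ge a_p$, and extend $F$ as a constant to the left of $\rho(a_p)$. The function $F\ge0$ is bounded, continuous, and zero on $[\rho(1),+\infty)$. Put $G(r)=\int_r^{+\infty}F\ge0$. By the direct method and Fatou's lemma, the functional
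\[
v\longmapsto\frac1p\into|\nabla v|^p+\into G(v)f
\]
has a minimizer $v_p$ in $\rho(a_p)+W^{1,p}_0(\Omega)$. Since $G$ is non-increasing and vanishes on $[\rho(1),+\infty)$, truncation allows us to assume $\rho(a_p)\le v_p\le\rho(1)$. Set $w_p=\rho^{-1}(v_p)$. Then $|\nabla v_p|^{p-2}\nabla v_p=e^{w_p}z_p$, and \eqref{eq:divform} is the Euler--Lagrange equation.

Now take $\phi=(v_p-\rho(0))_+$ in \eqref{eq:divform}. As $e^sH(s)\le h(M)$ for $s\ge0$, Young's inequality and \eqref{eq:small} give
\[
\into|\nabla\phi|-(p-1)|\Omega|\le\into|\nabla\phi|^p\le h(M)\into f\phi\le\Lambda h(M)\into|\nabla\phi|.
\]
Thus $\phi\to0$ in $W^{1,1}_0(\Omega)$. Finally, $(w_p)_+\le\phi$ because $\rho(s)\ge\rho(0)+s$.
\end{proof}

Replacing $\phi$ by $e^{-w_p}\phi$ in \eqref{eq:divform}, we obtain the weak form of \eqref{eq:Pp}:
\begin{equation}\label{eq:weak}
\into z_p\cdot\nabla\phi=\into|\nabla w_p|^p\phi+\into H(w_p)f\phi,\qquad\forall\phi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega).
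\end{equation}

\begin{lemma}\label{lem:limit}
There exist $w\in BV(\Omega)$ with $a\le w\le0$, and $z\in\DM(\Omega)$ with $|z|\le1$, such that, along a sequence $p\to1^+$, $w_p\to w$ a.e.\ and $z_p\rightharpoonup z$ weakly in $L^2_{\rm loc}(\Omega)^N$. Moreover, $H(w)f\in L^1(\Omega)$ and
\begin{equation}\label{eq:super}
-\diver z\ge|Dw|+H(w)f\qquad\text{as measures in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\eta\in C^1_c(\Omega)$. Taking $\phi=\eta^p$ in \eqref{eq:weak} and using Young's inequality, we get
\[
\into\eta^p\big(|\nabla w_p|^p+H(w_p)f\big)\le p\into\eta^{p-1}|\nabla w_p|^{p-1}|\nabla\eta|\le(p-1)\into\eta^p|\nabla w_p|^p+\into|\nabla\eta|^p.
\]
Since $p-1\le\frac12$, both $|\nabla w_p|^p=|z_p|^{p'}$ and $H(w_p)f$ are bounded in $L^1_{\rm loc}(\Omega)$. Along a sequence, $z_p\rightharpoonup z$ in $L^2_{\rm loc}(\Omega)^N$. For measurable $E\subset\subset\Omega$ we have $\int_E|z_p|\le C^{1/p'}|E|^{1/p}$, whence $\int_E|z|\le|E|$. Therefore $|z|\le1$.

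Since $w_p\le1$, the functions $e^{w_p}$ are bounded in $W^{1,1}_{\rm loc}(\Omega)$. Along a subsequence, $w_p$ then converges a.e.\ to a function $w$, which takes values in $[a,0]$ by Lemma~\ref{lem:approx}. Fatou's lemma gives $H(w)f\in L^1_{\rm loc}(\Omega)$. As $f>0$,
\begin{equation}\label{eq:pos}
w>a\ \text{ a.e.\ in }\Omega\qquad\text{if }H(a)=+\infty.
\end{equation}
So $w$ is finite a.e.\ in both cases of \eqref{eq:alt}. Lemma~\ref{lem:compact}, applied on balls, shows that $w\in BV_{\rm loc}(\Omega)$ and $w_p\to w$ in $L^1_{\rm loc}(\Omega)$. Passing to the limit in \eqref{eq:weak} with $0\le\phi\in C^1_c(\Omega)$, by \eqref{eq:lsc} and Fatou's lemma, we obtain \eqref{eq:super} in the sense of distributions.

In particular, $-\diver z$ is a non-negative Radon measure. The Lipschitz cut-off functions $\eta_k=\min\{1,(k\operatorname{dist}(\cdot,\partial\Omega)-1)_+\}$ increase to $1$, and $\into|\nabla\eta_k|$ is bounded because $\partial\Omega$ is Lipschitz. Testing with $\eta_k$ and using $|z|\le1$, we find that $-\diver z$ has finite mass, and so do $|Dw|$ and $H(w)f$. Lemma~\ref{lem:compact}, applied on $\Omega$ to $\max\{w,-n\}$, gives $w\in BV(\Omega)$.
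\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Let $w$ and $z$ be given by Lemma~\ref{lem:limit}. We show that $u=U(w)$ is a solution. Set $V=e^w\in BV(\Omega)\cap L^\infty(\Omega)$. If $S$ is Lipschitz and $\varphi\in C^1_c(\R^N)$, the choice $\phi=S(w_p)\varphi$ in \eqref{eq:divform} gives
\begin{equation}\label{eq:S}
\into e^{w_p}S'(w_p)|\nabla w_p|^p\varphi+\into e^{w_p}S(w_p)z_p\cdot\nabla\varphi=\into e^{w_p}S(w_p)H(w_p)f\varphi,
\end{equation}
provided that $\varphi\in C^1_c(\Omega)$ or $S(a_p)=0$.

\medskip
\textbf{Step 1.} An inequality opposite to \eqref{eq:super}.
\smallskip

We prove that
\begin{equation}\label{eq:sub}
-\diver(Vz)\le VH(w)f\qquad\text{as measures in }\Omega.
\end{equation}
Let $0\le\varphi\in C^1_c(\Omega)$. Let $0\le S\le1$ be non-decreasing and Lipschitz, and suppose that $H$ is bounded or that $S$ vanishes near $a$, so that $SH$ is bounded and continuous. Dropping the first term of \eqref{eq:S} and letting $p\to1^+$, we obtain
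\[
\into VS(w)z\cdot\nabla\varphi\le\into VS(w)H(w)f\varphi.
\]
If $H$ is bounded, take $S\equiv1$. Otherwise let $S$ increase to $1$ on $(a,+\infty)$, and use \eqref{eq:pos} and dominated convergence.

\medskip
\textbf{Step 2.} The function $w$ has no jumps, and equality holds in \eqref{eq:super}.
\smallskip

By the strict convexity of the exponential,
\begin{equation}\label{eq:trapezoid}
|e^s-e^t|<\frac{e^s+e^t}{2}\,|s-t|\qquad\text{for }s\neq t.
\end{equation}
Since $V^*=e^{\tilde w}$ off $J_w$ and $V^*=(e^{w^+}+e^{w^-})/2$ on $J_w$, the chain rule \eqref{eq:chainrule} shows that $|DV|\le V^*|Dw|$, and that equality forces $\HN(J_w)=0$. Put $\mu=-\diver z-H(w)f$. Using in turn \eqref{eq:super}, then \eqref{eq:sub}, and then Proposition~\ref{prop:green}, we have
\begin{equation}\label{eq:chain}
V^*|Dw|\le V^*\mu\le\diver(Vz)-V^*\diver z=(z,DV)\le|DV|\le V^*|Dw|.
\end{equation}
All these finite measures therefore coincide. Hence $D^jw=0$ and $(z,DV)=|DV|$. Moreover, $V^*>0$ $\HN$-a.e., while $0\le\mu-|Dw|\le-\diver z\ll\HN$. It follows that $\mu=|Dw|$, that is,
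\begin{equation}\label{eq:eqw}
-\diver z=|Dw|+H(w)f.
\end{equation}

\medskip
\textbf{Step 3.} Conditions \eqref{eq:def1} and \eqref{eq:def2}.
\smallskip

As $U$ is Lipschitz, $u\in BV(\Omega)$ and $D^ju=0$. Also $0\le u\le M$, $\Gamma(u)=w\in BV(\Omega)$ and $h(u)f=H(w)f\in L^1(\Omega)$. The measure $|Dw|$ is concentrated on $\{\tilde w>a\}$, so \eqref{eq:chainrule} gives $g(u)|Du|=|Dw|$. Thus \eqref{eq:eqw} is \eqref{eq:def1}.

For $t\in(a,0)$, the function $u_t=U(\max\{w,t\})$ is a non-decreasing Lipschitz function of $V$. By Lemma~\ref{lem:monotone}, $(z,Du_t)=|Du_t|$. Since $|D(u-u_t)|(\Omega)\le C|Dw|(\{\tilde w\le t\})\to0$ as $t\downarrow a$, we obtain \eqref{eq:def2}.

\medskip
\textbf{Step 4.} The boundary condition \eqref{eq:def3}.
\smallskip

Fix $t\in(a,0)$ and let $\psi(s)=(e^s-e^t)_+$; the product $\psi H$ is bounded and continuous. As soon as $a_p<t$, we may use \eqref{eq:S} with $S(s)=e^{-s}\psi(s)$ and any $0\le\varphi\in C^1_c(\R^N)$. This gives
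\begin{equation}\label{eq:bd}
e^t\into\varphi|\nabla(w_p-t)_+|^p=\into\psi(w_p)H(w_p)f\varphi-\into\psi(w_p)z_p\cdot\nabla\varphi.
\end{equation}
Choosing $\varphi=1$ on $\Omega$, we see that $\int_{\{w_p>t\}}|z_p|^{p'}\le C$. Hence $\psi(w_p)z_p$ is bounded in $L^2(\Omega)^N$, and it converges weakly there to $\psi(w)z$.

We now extend $(w_p-t)_+\in W^{1,p}_0(\Omega)$ by zero, apply \eqref{eq:lsc} in $\R^N$, and keep only the part of the limit variation which lies on $\partial\Omega$. Together with \eqref{eq:green}, the identity \eqref{eq:bd} yields
\[
\intdo\varphi\big(e^t(w-t)_++\psi(w)[z,\nu]\big)\dH\le\into\varphi\,\sigma,\qquad\sigma:=\psi(w)H(w)f+\diver(\psi(w)z).
\]
This is an inequality between finite measures on $\R^N$, and the one on the right is concentrated on the open set $\Omega$. Restricting it to $\partial\Omega$, we find that $\HN$-a.e.\ on $\partial\Omega$
\[
e^t(w-t)_++(e^w-e^t)_+[z,\nu]\le0\qquad\text{for all rational }t\in(a,0).
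\]
At such a point, if $u>0$, then $a<w\le0$. Dividing by $e^t(w-t)$ and letting $t\uparrow w$ gives $[z,\nu]\le-1$, and so $[z,\nu]=-1$. This proves \eqref{eq:def3}.
\end{proof}

\begin{remark}
It is mentioned in \cite{MOP} that $g$ need only be positive almost everywhere. Our proof covers this case too, with a change in Step~3 alone. We have $u=B(V)$, where $B$ is the inverse of $e^\Gamma$, and $B$ is absolutely continuous on $[e^a,1]$ because $(e^\Gamma)'>0$ a.e. Let $\beta_n(r)=\int_{e^a}^r\min\{B',n\}$. For $m>n$, Lemma~\ref{lem:monotone} applied to $\beta_m-\beta_n$, together with \eqref{eq:pairing} and \eqref{eq:green} for $\varphi=1$ on $\Omega$, gives
\[
\into|D(\beta_m(V)-\beta_n(V))|\le\big(|\diver z|(\Omega)+\HN(\partial\Omega)\big)\max_{[e^a,1]}|\beta_m-\beta_n|.
\]
So $\beta_n(V)\to u$ uniformly and in $BV(\Omega)$. This implies $D^ju=0$, \eqref{eq:def2}, and $u=U(w)$ on $\partial\Omega$. Finally, $|Dw|=g(u)|Du|$ follows from \eqref{eq:chainrule} for $\Gamma(\max\{u,\delta\})$, on letting $\delta\to0^+$.
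\end{remark}

\section{Positivity of the trace}\label{sec:trace}

\begin{proof}[Proof of Theorem~\ref{th:trace}]
Let $\Gamma_n(s)=\Gamma(\min\{\max\{s,1/n\},n\})$, a Lipschitz function. Since $D^ju=0$, it follows from \eqref{eq:chainrule} and \eqref{eq:def1} that
\[
\into|D\Gamma_n(u)|\le\into g(u)|Du|\le|\diver z|(\Omega).
\]
Moreover, $\Gamma_n(u)\to\Gamma(u)$ a.e., and $\Gamma(u)\in BV_{\rm loc}(\Omega)$ is finite a.e. By Lemma~\ref{lem:compact}, $\Gamma_n(u)$ is bounded in $BV(\Omega)$, so its traces are bounded in $L^1(\partial\Omega)$. Fatou's lemma gives
\[
\intdo|\Gamma(u)|\dH<+\infty.
\]
As $\Gamma(0)=-\infty$, the trace of $u$ is positive $\HN$-a.e., and then $[z,\nu]=-1$ by \eqref{eq:def3}.
\end{proof}

\end{document}
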